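# Rigidity of proper domains in complex and quaternionic Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded domains of flag manifolds whose automorphism group accumulates at every boundary point. In the complex and quaternionic Grassmannians of rank at least 2, and in the quaternionic Lagrangian Grassmannians of rank at least 2, we show that such a domain is the standard symmetric one. No convexity or boundary regularity is assumed. We deduce a positive answer to the rigidity question of van Limbeek and Zimmer in every higher-rank Nagano space that is not of real type.

## 1. Introduction

Bounded domains of real projective space with many automorphisms have been studied since the work of Benzécri, Koszul and Vinberg, and later of Goldman and Benoist. They are plentiful, and the ellipsoid is only one example. Van Limbeek and Zimmer [vLZ] asked whether this abundance survives in other flag manifolds $X=G/P$.

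A *domain* is a non-empty connected open set. A domain $\Omega\subset X$ is *proper* if it is bounded in an affine chart. Let $\mathrm{Aut}(\Omega)$ be its stabiliser in $G$. The domain is *quasi-homogeneous* if $\mathrm{Aut}(\Omega)$ acts cocompactly on it. It is *almost-homogeneous* if every $b\in\partial\Omega$ is a limit $\lim\gamma_\nu W_\nu$, with $\gamma_\nu\in \mathrm{Aut}(\Omega)$ and $(W_\nu)$ convergent in $\Omega$. The first property implies the second.

When the unipotent radical of $P$ is abelian, $X$ is a compact symmetric space, called a *Nagano space*. Its non-compact dual embeds in it as a proper homogeneous domain [N]. The $G$-translates of this domain are the *standard* domains. In a Grassmannian, the model is the set of matrices of operator norm less than 1.

The following is the higher-rank part of Galiay's formulation [G2, Conjecture 1.9(2)] of the conjecture in [vLZ].

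**Conjecture.** *In an irreducible Nagano space of rank at least 2, every proper almost-homogeneous domain is standard.*

A Nagano space has *real type* if the simple restricted root defining $P$ has multiplicity one. By the classification [KN], the irreducible spaces of rank at least 2 that are not of real type are:

- the compact Hermitian symmetric spaces other than projective spaces;
- the Grassmannians $\mathrm{Gr}_p(\mathbb H^{p+q})$, with $p,q\ge2$;
- the Lagrangian Grassmannians $\mathrm{Lag}(\mathbb H^{p,p})\simeq \mathrm{Sp}(p)$, with $p\ge2$.

### 1.1. Presentation of the results

Our main result proves the conjecture for three families.

**Theorem 1.1** (Section 6). *Let $X$ be $\mathrm{Gr}_p(\mathbb C^{p+q})$, $\mathrm{Gr}_p(\mathbb H^{p+q})$ or $\mathrm{Lag}(\mathbb H^{p,p})$, with $p,q\ge 2$. Every proper almost-homogeneous domain of $X$ is standard.*

For cocompact actions, a Kähler–Einstein argument handles the other Hermitian spaces.

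**Theorem 1.2** (Section 7). *In an irreducible Nagano space of rank at least 2 that is not of real type, every proper quasi-homogeneous domain is standard.*

**Corollary 1.3.** *For such a space $X$, a closed connected $(G,X)$-manifold whose developing image is proper is a quotient of a standard domain.*

We do not treat real type or rank one. For the Hermitian spaces other than Grassmannians, we do not reach the almost-homogeneous case.

The method resembles the study of cusps by Crampon and Marquis [CM, §7]. They project a convex domain from a boundary point and compare it with tangent ellipsoids. They then recognise an ellipsoid by induction, through sections on which a group acts transitively.

We project $\Omega$ from a point where an inscribed standard domain touches it. No parabolic group is available here. Its role is played by the compositions of projections between three boundary points, which act transitively on the projected domain.

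### 1.2. Other work on the subject

Van Limbeek and Zimmer [vLZ] proved rigidity for convex domains of $\mathrm{Gr}_p(\mathbb R^{2p})$, $p\ge 2$, with a discrete cocompact group. They conjectured it for the Grassmannians over $\mathbb R$, $\mathbb C$ and $\mathbb H$. Over $\mathbb C$, the convex case with a discrete cocompact group follows from Frankel's theorem [F]. Over $\mathbb H$, they observed that Frankel's argument makes $\mathrm{Aut}(\Omega)$ non-discrete.

Zimmer [Z] excluded non-maximal parabolic subgroups. Galiay [G1] and Chalumeau–Galiay [CG] proved the conjecture for Shilov boundaries of tube type and for Einstein universes. Those spaces have real type, which is also the setting of [G2]. We know of no published rigidity theorem for the two quaternionic families.

Several ingredients have earlier sources. Limits of automorphisms at boundary points are used in [CM, §4], [vLZ], [G1] and [CG]. Composing projections between opposite flags is a device from the theory of buildings, which Kleiner and Leeb [KL] used for invariant convex sets. Section 7 is the argument of Kobayashi and Ochiai [KO] for compact manifolds, with a maximum principle in place of integration (see also [K]). We claim little novelty for that section.

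### 1.3. Plan of the article

Section 2 fixes the linear algebra, and Section 3 describes degenerating sequences of automorphisms. Section 4 introduces contact flags and their faces. Section 5 shows that the faces are homogeneous, hence standard by induction. Section 6 glues them and proves Theorem 1.1. Section 7 treats the Hermitian spaces.

## 2. Grassmannians and their standard domains

### 2.1. The two families

Let $\mathbb K=\mathbb C$ or $\mathbb H$, and let $V$ be a right $\mathbb K$-vector space of dimension $n=p+q$, with $p,q\geq1$. Hermitian forms are linear in the second variable, and $h(v)$ means $h(v,v)$. We treat two cases together.

- **(Gr)** $X=\mathrm{Gr}_p(V)$, $X^*=\mathrm{Gr}_q(V)$ and $G=\mathrm{GL}(V)$.
- **(Lag)** $\mathbb K=\mathbb H$, $p=q$, and $V$ carries a Hermitian form $\beta$ of signature $(p,p)$. Here $X=X^*$ is the set of totally isotropic $p$-planes, and $G$ is the isometry group of $\beta$.

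In case (Gr), taking annihilators exchanges $p$ and $q$ and respects all the notions below. We refer to this as *duality*.

We say that $W\in X$ and $\eta\in X^*$ are *transverse* if $W\cap\eta=0$. The points transverse to a fixed $\eta$ form an affine chart. They are the graphs of $q\times p$ matrices, skew-Hermitian in case (Lag).

For a proper domain $\Omega$, let $\Omega^*$ be the set of $\eta$ transverse to every point of $\Omega$. It is compact. Its interior $\Omega^\circ$ is non-empty and consists of the $\eta$ transverse to every point of $\overline\Omega$.

A *photon* is a set $\{W\in X: A\subset W\subset B\}$, where $A\subset B$ have dimensions $p-1$ and $p+1$, and $B=A^{\perp_\beta}$ in case (Lag). It is a sphere of dimension at least 2. Every $\eta$ meets $B$, and hence meets some member of the photon. So *no photon lies in the closure of a proper domain*.

**Fact 2.1** ([Z]). *The automorphism group of a proper domain is closed and, modulo scalars, acts properly on it. In particular, an open orbit is the whole domain.*

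### 2.2. Standard domains

In case (Gr), a *standard form* is a Hermitian form $h$ of signature $(p,q)$. In case (Lag), it is a form $h=\beta(\cdot,J\cdot)$, where $J$ is $\beta$-self-adjoint and $J^2=-1$. The standard domains are the sets
$$\Omega_h=\{W\in X: h|_W>0\}.$$
The model is $h(w,u)=|w|^2-|u|^2$, with $\beta(w,u)=2\,\mathrm{Re}\, w^*u$ and $J(w,u)=(-u,w)$ in case (Lag). We use the following classical facts.

- Every operator-norm ball in an affine chart is standard.
- $\overline{\Omega_h}=\{W:h|_W\ge0\}$ and $\Omega_h^*=\{\eta:h|_\eta\le0\}$.
- $\Omega_h$ determines $h$ up to a positive factor. In case (Lag) it determines $J$.
- The stabiliser of $h$ in $G$ is $\mathrm U(p,q)$, $\mathrm{Sp}(p,q)$ or $\mathrm{Sp}(2p,\mathbb C)$. It is connected. It is transitive on positive lines and on negative lines, taken $\beta$-isotropic in case (Lag).

We also use the Cauchy–Schwarz inequality: if $h$ is semidefinite on $A$ and $v\in A$ is null, then $h(v,A)=0$.

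### 2.3. Flags, projections and holonomy

A *flag* is a line $x$ together with a hyperplane $x^\sharp\supset x$. In case (Lag) we require $x^\sharp=x^{\perp_\beta}$. We denote the flag by $x$ as well.

Let $S_x\subset X$ and $S_x^*\subset X^*$ consist of the subspaces lying between $x$ and $x^\sharp$. These are the spaces of the same family attached to $x^\sharp/x$, with parameters $(p-1,q-1)$.

A subspace $A$ is *generic* for $x$ if $x\not\subset A\not\subset x^\sharp$. The projection from $x$ is
$$\pi_x(A)=x+(A\cap x^\sharp).$$
On generic elements of $X$ or $X^*$ it is continuous in $(x,A)$, and it is an open map onto $S_x$ or $S_x^*$. If $\eta\in S_x^*$, then
$$W\cap\eta=0\iff W\text{ is generic for }x\text{ and }\pi_x(W)\cap\eta=x.\tag{2.1}$$

Two flags are *opposite* if $x\not\subset y^\sharp$ and $y\not\subset x^\sharp$. Then $V=x\oplus E\oplus y$, where $E=x^\sharp\cap y^\sharp$. The identifications $x^\sharp/x\simeq E\simeq y^\sharp/y$ give an isomorphism $\rho_{yx}$. It induces $\pi_y$ on $S_x$ and on $S_x^*$, and it preserves $\beta$ in case (Lag).

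For pairwise opposite flags $x,y,z$, define the *holonomy*
$$\mathrm{hol}(x,y,z)=\rho_{xy}\rho_{yz}\rho_{zx}\in\mathrm{GL}(E).$$
Let $e_x,e_y$ span $x,y$. Let $z$ be spanned by $e_x\alpha+v+e_y$ with $v\in E$, and let $z^\sharp=\ker\varphi$. Following the three maps gives
$$\mathrm{hol}(x,y,z)\,u=u+v\,\alpha^{-1}\varphi(e_x)^{-1}\varphi(u).\tag{2.2}$$
For $b\in S_z$, the holonomy sends $\pi_x(b)$ to $\pi_y(b)$, both viewed as subspaces of $E$.

**Until the end of Section 6, $p,q\ge2$ and $\Omega\subset X$ is a proper almost-homogeneous domain.**

## 3. Degenerating sequences of automorphisms

This section contains our only use of almost-homogeneity.

**Lemma 3.1.** *Let $b\in\partial\Omega$. There are a set $\Theta$ with $\{0,n\}\subsetneq\Theta\subset\{0,\dots,n\}$ and nested subspaces $(F_k)_{k\in\Theta}$, with $\dim F_k=k$, having the following properties. For an integer $d$, let $d^-\le d\le d^+$ be the nearest elements of $\Theta$. Put*
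$$Y=\{W\in X:F_{p^-}\subset W\subset F_{p^+}\},\qquad Y^*=\{\eta\in X^*:F_{q^-}\subset\eta\subset F_{q^+}\}.$$

*(a) $b\in Y$, and $\overline\Omega$ contains a neighbourhood of $b$ in $Y$.*

*(b) $\overline{\Omega^\circ}$ contains a non-empty open subset of $Y^*$.*

*(c) If $\eta\in\Omega^*$ satisfies $\eta\cap F_{p^-}=0$ and $\eta+F_{p^+}=V$, then $\eta\cap b=0$.*

*In case (Lag), $F_{n-k}=F_k^{\perp_\beta}$.*

*Proof.* Write $b=\lim\gamma_\nu W_\nu$ with $W_\nu\to W\in\Omega$. Take singular value decompositions of the $\gamma_\nu$ in $G$. After extraction, the singular bases converge and the ratios $\sigma_k/\sigma_{k+1}$ converge in $[1,\infty]$. Let $\Theta$ consist of $0$, $n$ and the indices where this limit is infinite.

If $\Theta=\{0,n\}$, then $\gamma_\nu$ converges projectively. Hence $\gamma_\nu^{-1}b\to W$, which forces $b\in\Omega$. So $\Theta$ is larger.

Let $F_k$ be the limit of the span of the first $k$ left singular vectors of $\gamma_\nu$. Define $F'_{k}$ in the same way for $\gamma_\nu^{-1}$. Fix $d$, and put $i=d^-$ and $j=d^+$. After rescaling, the block of $\gamma_\nu$ between the indices $i$ and $j$ converges to an isomorphism
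$$\iota:F'_{n-i}/F'_{n-j}\to F_j/F_i.$$

Let $A$ have dimension $d$, with $A\cap F'_{n-j}=0$ and $A+F'_{n-i}=V$. Choosing echelon bases shows that, for $A_\nu\to A$, the spaces $\gamma_\nu A_\nu$ converge. The limit is the subspace between $F_i$ and $F_j$ that corresponds under $\iota$ to the image of $A\cap F'_{n-i}$. For $d=p$ or $q$, the conditions on $A$ are open and dense, and the limit map is open onto $Y$ or $Y^*$. Applying this to $\Omega^\circ$ proves (b).

Now take $\eta$ as in (c). Such elements exist because $\Omega^\circ$ is open. The same description, applied to $\gamma_\nu^{-1}$, shows that $\gamma_\nu^{-1}\eta$ tends to some $\eta'\in\Omega^*$ with
$$F'_{n-p^+}\subset\eta'\subset F'_{n-p^-}.$$
Since $W\oplus\eta'=V$, the space $W$ satisfies the conditions on $A$. This proves (a).

The images of $W\cap F'_{n-p^-}$ and $\eta'$ in $F'_{n-p^-}/F'_{n-p^+}$ are complementary. Applying $\iota$, so are the images of $b$ and $\eta\cap F_{p^+}$ in $F_{p^+}/F_{p^-}$. Hence $b\cap\eta\subset F_{p^-}\cap\eta=0$. ∎

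We recover a form of the dual convexity of [Z] and [CG].

**Corollary 3.2.** *Every $b\in\partial\Omega$ meets some $\eta\in\overline{\Omega^\circ}$ non-trivially.*

*Proof.* Take $\eta$ from (b), and take $k\in\Theta\setminus\{0,n\}$. Each of $b$ and $\eta$ contains $F_k$ or is contained in it. In all four cases they meet. ∎

## 4. Contact flags

### 4.1. Inscribed standard domains

**Definition 4.1.** A flag $x$ is a *contact flag* if:

- there is a standard form $h$ with $\Omega_h\subset\Omega$ and $x^\sharp=x^{\perp_h}$;
- the line $x$ lies in some $\eta\in\Omega^*$.

Let $\mathcal C$ be the set of contact flags, and let $\mathcal L$ be its closure in the space of flags.

**Lemma 4.2.** *Every $b\in\partial\Omega$ is a limit of points of $\bigcup_{x\in\mathcal C}S_x$. In particular, $\partial\Omega\subset\bigcup_{z\in\mathcal L}S_z$.*

*Proof.* Work in a chart where $\Omega$ is bounded. Let $\Omega_h$ be the largest operator-norm ball in $\Omega$ centred at a given point close to $b$. Its closure contains some $b'\in\partial\Omega$ close to $b$.

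By Corollary 3.2, $b'$ meets some $\eta\in\Omega^*\subset\Omega_h^*$. We have $h\geq0$ on $b'$ and $h\leq0$ on $\eta$. So $b'\cap\eta$ is $h$-orthogonal to both $b'$ and $\eta$.

In case (Gr), take any line $x\subset b'\cap\eta$. In case (Lag), the orthogonality shows that $b'\cap\eta$ is $J$-invariant, and we take a $J$-invariant line $x$ in it. Then $x$ defines a contact flag, and $b'\in S_x$. ∎

### 4.2. Projecting from a contact flag

For a flag $z$, put $\Delta_z=\Omega^*\cap S_z^*$. The next proposition is the step that requires higher rank.

**Proposition 4.3.** *Let $x\in\mathcal C$.*

*(i) Every $\eta\in\Omega^*$ is either generic for $x$ or belongs to $\Delta_x$. Every $W\in\Omega$ is generic for $x$.*

*(ii) $\pi_x(\Omega)\subset\partial\Omega$.*

*(iii) $\Delta_x$ has non-empty interior in $S_x^*$, and $\pi_x(\Omega^*)\subset\Delta_x$.*

*Proof.* Let $h$ be as in Definition 4.1. Each $\eta\in\Omega^*$ is a maximal $h$-nonpositive subspace. If $x\subset\eta$, then $\eta\subset x^\sharp$ by Cauchy–Schwarz. If $\eta\subset x^\sharp$, then $\eta+x$ is nonpositive, so $x\subset \eta$. Thus $\Delta_x$ contains some $\eta_0$, and (i) follows from (2.1).

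Let $b\in\pi_x(\Omega)\cap\overline\Omega$. By (2.1),
$$b\cap\eta=x\quad\text{and}\quad b+\eta=x^\sharp\qquad\text{for all }\eta\in\Delta_x.\tag{4.1}$$
In particular $b\in\partial\Omega$, so Lemma 3.1 applies. We claim that
$$F_{p^-}=x,\qquad F_{p^+}=x^\sharp,\qquad Y^*=S_x^*.$$
By duality we may assume $p\le q$. Let $\eta$ range over the open subset of $Y^*$ given by (b).

Suppose that $p^+\le q$. Then $\eta\supset F_{p^+}\supset b\supset x$, so $\eta\in\Delta_x$ by (i). This contradicts (4.1), because $p\ge2$. Therefore $p^-<p\le q<p^+$ and $q^\pm=p^\pm$. It follows that the spaces $\eta$ have intersection $F_{p^-}$ and span $F_{p^+}$.

Since $\eta_0$ meets $b$, part (c) and (4.1) show that $x\subset F_{p^-}$ or $F_{p^+}\subset x^\sharp$. In either case, (i) puts every $\eta$ in $\Delta_x$. Hence both inclusions hold, and
$$x\subset F_{p^-}\subset b\cap\eta=x,\qquad x^\sharp=b+\eta\subset F_{p^+}\subset x^\sharp.$$
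This proves the claim.

By (a), the set $\pi_x(\Omega)\cap\overline\Omega$ is open in the connected set $\pi_x(\Omega)$. It is also closed in it. It is non-empty because $\pi_x(\Omega_h)\subset\overline{\Omega_h}$. This proves (ii).

Part (b) now shows that $\Delta_x$ has interior. If $\eta\in\Omega^*$ is generic for $x$, part (c) gives $\eta\cap\pi_x(W)=0$ for every $W\in\Omega$. Thus $\pi_x(\eta)\cap\pi_x(W)=x$, and $\pi_x(\eta)\in\Omega^*$ by (2.1). If $\eta\in\Delta_x$, then $\pi_x(\eta)=\eta$. ∎

### 4.3. FacesLet $x\in\mathcal C$, and consider the open set
$$\{P\in S_x:P\cap\eta=x\text{ for all }\eta\in\Delta_x\}.$$
The *face* $O_x$ is the component of this set that contains $\pi_x(\Omega)$. It is a proper domain of $S_x$, since $\Delta_x$ has interior.

**Lemma 4.4.** *If $x,y\in\mathcal C$ are opposite, then $\rho_{yx}(O_x)=O_y$. Consequently, $\mathrm{hol}(x,y,z)$ preserves $O_x$ for every $z\in\mathcal L$ opposite to $x$ and $y$.*

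*Proof.* Part (iii) of Proposition 4.3 gives $\rho_{yx}(\Delta_x)\subset\Delta_y$, with equality by symmetry. So $\rho_{yx}$ maps components to components. Part (ii) gives $\rho_{yx}(\pi_x\Omega)\subset\overline{\pi_y\Omega}$, which identifies the component.

The second assertion follows for $z\in\mathcal C$. It extends to $z\in\mathcal L$ because $\mathrm{Aut}(O_x)$ is closed. ∎

**Lemma 4.5.** *Let $x\in\mathcal C$ and $z\in\mathcal L$. If some $b\in S_z$ is generic for $x$ and $\pi_x(b)\in O_x$, then $z$ is opposite to $x$.*

*Proof.* By compactness of $\Omega^*$, there is some $\eta\in\Delta_z$. Then $\pi_x(\eta)\in\Delta_x$, so $\pi_x(\eta)\cap\pi_x(b)=x$. Genericity of $b$ gives $z\ne x$ and $z^\sharp\neq x^\sharp$.

If $z\subset x^\sharp$, this intersection also contains $z$. If $x\subset z^\sharp$, both subspaces lie in $x^\sharp\cap z^\sharp$, which has dimension $n-2$, so their intersection has dimension at least 2. Both cases are impossible. ∎

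## 5. The faces are standard

### 5.1. Transitivity of the holonomy

Given opposite flags $x,y$, we identify $S_x$ and $S_y$ with the corresponding space $S$ of $(p-1)$-planes in $E$.

**Proposition 5.1.** *Let $x\in\mathcal C$. There are $y\in\mathcal C$ opposite to $x$ and a point $P_0\in O_x$ with the following property. If $P\neq P'$ are near $P_0$ and lie on a common photon of $S$, then*
$$\mathrm{hol}(x,y,z)P=P'$$
*for some $z\in\mathcal L$ opposite to $x$ and $y$.*

*The group generated by these holonomies has an open orbit in $S$, and $O_x$ is homogeneous.*

*Proof.* **Choice of $y$.** For $W$ generic for $x$, let $\ell(W)$ be the photon defined by $W\cap x^\sharp\subset W+x$. The map $\pi_x$ is constant on $\ell(W)\setminus\{\pi_xW\}$.

Take $W\in\Omega$. This punctured photon is connected and leaves $\overline\Omega$, so it contains some $b\in\partial\Omega$. By Lemma 4.2, choose $b'\in S_y$ close to $b$, with $y\in\mathcal C$. Then $\pi_x(b')\in O_x$, and $\ell(b')$ still meets $\Omega$.

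By Lemma 4.5, $y$ is opposite to $x$. Write $b'=y\oplus P_0$ with $P_0\subset E$. In case (Lag), normalise $\beta(e_x,e_y)=1$. The photon $\ell(b')$ consists of $b'$ and the points
$$W_\kappa=P_0\oplus(e_x+e_y\kappa)\mathbb K,$$
where $\kappa\in\mathbb K$ is imaginary in case (Lag). Fix $\kappa\ne0$ with $W_\kappa\in\Omega$.

**Realising the pair $(P,P')$.** Write $P=A\oplus a\mathbb K$ and $P'=A\oplus(a+\delta)\mathbb K$. Here $a$ is a unit vector orthogonal to $A$ for a fixed Euclidean structure, and $\delta$ is small.

In case (Lag), we can take $\delta=c\sigma$. Here $c\in A^{\perp_\beta}$ is a bounded isotropic vector with $\beta(a,c)=1$, and $\sigma$ is imaginary. Choose $\tau$ with $\bar\tau\kappa\tau=\sigma$. In case (Gr), put $\tau=|\delta|^{1/2}$. In both cases $|\delta|\ll|\tau|\ll1$.

The subspace
$$W=A\oplus(a+e_x\tau)\mathbb K\oplus(a+\delta-e_y\kappa\tau)\mathbb K$$
belongs to $X$. The difference of the two displayed vectors is $(e_x+e_y\kappa)\tau-\delta$. So $W$ is close to $W_\kappa$, and hence lies in $\Omega$. Moreover $\pi_x(W)=P$ and $\pi_y(W)=P'$.

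**Moving to the boundary.** Let $Z\subset G$ be the group preserving $x$ and $y$ and acting trivially on $E$. It is connected, and it does not change the projections $\pi_x$ and $\pi_y$. It is transitive on the points $W_{\kappa'}$ with $\kappa'\ne0$.

Some $g\in Z$ therefore sends $W_\kappa$ outside $\overline\Omega$. The same $g$ sends $W$ outside $\overline\Omega$. So the orbit $Z W$ contains a point $b''\in\partial\Omega$.

Choose $z\in\mathcal L$ with $b''\in S_z$. By Lemma 4.5, $z$ is opposite to $x$ and $y$. Its holonomy sends $P$ to $P'$.

**Conclusion.** By the singular value decomposition, a small matrix is a sum of boundedly many small matrices of rank one. In case (Lag) these can be taken skew-Hermitian. Hence every point near $P_0$ is joined to $P_0$ by a short chain of photons, and the orbit of $P_0$ is open. Lemma 4.4 and Fact 2.1 show that $O_x$ is homogeneous. ∎

### 5.2. Small dimensions

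Two lemmas in rank one will start the induction.

**Lemma 5.2.** *A homogeneous proper domain $O$ of the conformal sphere $S^m$, $m\ge 2$, is a round ball.*

*Proof.* The domain is a component of the semi-algebraic open set on which the Lie algebra of $\mathrm{Aut}(O)$ spans the tangent space. So $O$ is semi-algebraic. Its complement has interior, so near some point $\xi$ the boundary is a smooth hypersurface with $O$ on exactly one side.

Choose round balls $B^-\subset O\subset B^+$ tangent at $\xi$. As $w\in B^-$ tends radially to $\xi$, the ratio of their hyperbolic metrics at $w$ tends to 1.

Move $w$ by an automorphism to a fixed point of $O$, which we place at infinity. The complement of $O$ is then squeezed between two Euclidean balls. The ratio of their radii is the ratio above, and it tends to 1. So the complement is a ball. ∎

A *ball* of $\mathbb{KP}^k$ is the positive set of a Hermitian form of signature $(1,k)$. The next proof uses John's method of the largest ellipsoid.

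**Lemma 5.3.** *Let $O\subset\mathbb{KP}^k$ be a proper domain. Suppose that every component of every section of $O$ by a projective line is a round ball. Then $O$ is a ball.*

*Proof.* In a chart where $O$ is bounded, choose a ball $B=\{h>0\}\subset O$ of largest volume. Put $C=\partial B\cap\partial O$.

The set $C$ lies in no hyperplane $\ker\varphi$. Otherwise, the form $f=|\varphi|^2-\varepsilon|\cdot|^2$ is negative on $C$. For small $\varepsilon>0$ and then small $s>0$, the ball $\{h+sf>0\}$ is contained in $O$ and has larger volume.

Let $\ell$ be the line through two points of $C$. Then $B\cap\ell$ and the component of $O\cap\ell$ containing it are nested round balls with two common boundary points. They are equal, so $\partial B\cap\ell\subset C$.

Write $B=\{\mathrm{Re}\,w>|\zeta|^2\}$, with a point of $C$ at infinity. The lines through this point show that
$$C\setminus\{\infty\}=\{(w,\zeta)\in\partial B:\zeta\in D\}$$
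for a closed set $D\subset\mathbb K^{k-1}$.

Take $(w_0,\zeta_0)$ and $(w_1,\zeta_1)$ in $C$ with $\zeta_0\ne\zeta_1$, and take $t\notin\mathbb R$. As $\mathrm{Im}\,w_1$ varies, $\mathrm{Re}((w_1-w_0)t)$ takes every real value. So some line through two such points meets $\partial B$ above $\zeta_0+(\zeta_1-\zeta_0)t$.

Thus $D$ is a $\mathbb K$-affine subspace. Since $C$ lies in no hyperplane, $D=\mathbb K^{k-1}$. Therefore $\partial B\subset\partial O$, and $O=B$. ∎

### 5.3. The inductive step

We prove Theorem 1.1 by induction on $\min(p,q)$. When this number is at least 3, we assume the theorem for $(p-1,q-1)$.

**Corollary 5.4.** *For every $x\in\mathcal C$, the face $O_x$ is standard.*

*Proof.* The face is proper and homogeneous. If $\min(p,q)\ge3$, the inductive hypothesis applies. In case (Lag) with $p=2$, the space $S$ is $S^3$, and Lemma 5.2 applies.

By duality, the remaining case is (Gr) with $p=2$, where $S=\mathbb P(E)$. Let $\ell$ be a line through $P_0$, and let $P'\in\ell$ be near $P_0$ and distinct from it. Take a holonomy sending $P_0$ to $P'$. Its vector $v$ in (2.2) lies in $P_0+P'$, so this holonomy preserves $\ell$.

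The component of $O_x\cap\ell$ containing $P_0$ therefore has an open orbit under its automorphism group. By Fact 2.1 and Lemma 5.2, it is a round ball. By homogeneity of $O_x$, the same holds for every component of every line section. Lemma 5.3 concludes. ∎

We write $h_x$ for a standard form defining $O_x$. We view it as a form on $x^\sharp$ with kernel $x$.

## 6. Proof of Theorem 1.1

### 6.1. A criterion

**Lemma 6.1.** *Let $h$ be a standard form that takes a positive value on some member of $\Omega$. Put $D=\{W\in X:h|_W\text{ is degenerate}\}$. Suppose that $\partial\Omega\subset D\cup N$, where $N$ is closed and semi-algebraic of codimension at least 2. Then $\Omega=\Omega_h$.*

*Proof.* Each component of $X\setminus D$ remains connected after removing $N$. So $\overline\Omega$ is the closure of a union of such components. It is therefore invariant under the connected stabiliser of $h$.

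It follows that every positive line lies in a member of $\overline\Omega$. (In case (Lag), lines are $\beta$-isotropic.) Hence $h\le0$ on every $\eta\in\Omega^\circ$.

Since $\Omega^\circ$ is open, some such $\eta$ contains a negative line. By invariance, no member of $\overline\Omega$ contains a negative line. Thus $\Omega\subset\overline{\Omega_h}$, and so $\Omega\subset\Omega_h$ because $\Omega$ is open.

Finally, $\partial\Omega$ misses $\Omega_h$ by Corollary 3.2. The two domains are equal. ∎

### 6.2. The Grassmannians

In case (Gr), we first show that contact flags can be put in general position.

**Lemma 6.2.** *Let $z\in\mathcal C$. If a Hermitian form $f$ vanishes on the lines of all contact flags near $z$, then $f(z,z^\sharp)=0$.*

*Proof.* Let $R$ be the compact set of unit vectors lying in members of $\Omega^*$. Let $h$ be as in Definition 4.1. Subtract from $h$ a small multiple of the squared distance to the line $z$. We may then assume that $h\le0$ on $R$, with equality only on $z$.

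For small real $s$, put
$$\mu(s)=\max_R(h+sf)\ge0,\qquad h^s=h+sf-\mu(s)|\cdot|^2.$$
Then $h^s\le0$ on $R$. By Corollary 3.2, $\Omega_{h^s}$ misses $\partial\Omega$. It also meets $\Omega$, so it is contained in $\Omega$.

A maximising vector $v_s$ thus defines a contact flag, which tends to $z$ as $s\to0$. Hence $f(v_s)=0$ and $\mu(s)=h(v_s)\le0$. So $\mu(s)=0$, and $z$ is null for $h+sf$.

By Cauchy–Schwarz, $z$ is $(h+sf)$-orthogonal to every $\eta\in\Delta_z$. These subspaces span $z^\sharp$. ∎

**Corollary 6.3.** *For any hyperplane $M$, the flags with $z\not\subset M$ are dense in $\mathcal C$. For any vector $u\neq0$, so are the flags with $u\notin z^\sharp$.*

*Proof.* Suppose that $z\subset M=\ker\varphi$ throughout a non-empty open subset of $\mathcal C$. Apply Lemma 6.2 to $f=\mathrm{Re}(\bar\varphi\psi)$, with $\psi$ an arbitrary linear form. It gives $z^\sharp=M$ throughout this subset.

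By Proposition 4.3, $z$ is the intersection of the $\eta\in\Omega^*$ contained in $z^\sharp$. So the open subset is a single flag. The same reasoning now shows that every hyperplane containing $z$ equals $z^\sharp$, which is absurd.

The second assertion is dual to the first. ∎

**Lemma 6.4.** *For pairwise opposite $x,y,z\in\mathcal C$, the holonomy is an isometry of $h_x|_E$.*

*Proof.* The holonomy preserves $O_x$, so it multiplies $h_x$ by some $c(z)>0$. It acts trivially on $E/v\mathbb K$, where $v$ is as in (2.2). If $h_x(v)\ne0$, it therefore fixes the non-degenerate subspace $v^\perp\subset E$ pointwise, and $c(z)=1$.

Suppose that $c(z)\ne1$. The same then holds for all contact flags near $z$. So the form $f(u)=h_x(u_E)$ vanishes on their lines, where $u_E$ is the component of $u$ in $E$.

Lemma 6.2 gives $h_x(v,u_E)=0$ for all $u\in z^\sharp$. Since $x\not\subset z^\sharp$, the components $u_E$ fill $E$. Thus $v=0$ and the holonomy is trivial, a contradiction. ∎

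*Proof of Theorem 1.1 in case (Gr).* By Corollary 6.3, choose pairwise opposite $x_1,x_2,x_3\in\mathcal C$ whose lines are independent and whose hyperplanes are independent.

For each contact flag $z$ opposite to $x_1$, scale $h_z$ so that it agrees with $h_{x_1}$ on $z^\sharp\cap x_1^\sharp$. This is possible by Lemma 4.4. By Lemma 6.4, if two such flags are opposite to each other, their forms agree on the intersection of their hyperplanes.

Take coordinates in which the $x_i^\sharp$ are coordinate hyperplanes. Any two basis vectors lie together in one of them. So there is a unique Hermitian form $h$ on $V$ restricting to the three forms $h_{x_i}$.

Its restriction to $x_1^\sharp$ has rank $n-2$, so $\dim\ker h\le2$. Some $x_i$ therefore lies outside $\ker h$. Then $x_i^{\perp_h}=x_i^\sharp$, and $h$ has signature $(p-1,q-1)+(1,1)=(p,q)$.

Since $n\ge4$, Corollary 6.3 gives a dense set of $z\in\mathcal C$ that are opposite to all three $x_i$ and have $z^\sharp$ independent of the $x_i^\sharp$. For such $z$, the form $h-h_z$ vanishes on three independent hyperplanes of $z^\sharp$, so it is zero.

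Thus $h(z,z^\sharp)=0$ for these flags, and hence for all $z\in\mathcal L$. By Lemma 4.2, $h$ is degenerate on every point of $\partial\Omega$. It is positive on $W\cap x_1^\sharp$ for $W\in\Omega$. Lemma 6.1 concludes. ∎

### 6.3. The Lagrangian Grassmannians

In case (Lag), we glue complex structures instead of forms. Write $h_z=\beta(\cdot,J_z\cdot)$ on $z^\sharp/z$. By Lemma 4.4, the maps $\rho$ intertwine the $J_z$. Two flags that are not opposite are $\beta$-orthogonal.

**Lemma 6.5.** *If $z\ne z'$ are orthogonal contact flags, the image of $z'$ in $z^\sharp/z$ is $J_z$-invariant.*

*Proof.* The map $\pi_z$ sends the generic elements of $S_{z'}$ openly onto the Lagrangians containing $z+z'$.

Apply it to the interior of $\Delta_{z'}$. By Proposition 4.3(iii), $h_z\le0$ on an open set of Lagrangians containing $z+z'$. Next apply it to $\pi_{z'}(\Omega)\subset\overline\Omega$. This gives a member of $\overline{O_z}$ containing $z'$, so $h_z(z')\ge0$.

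Hence $z'$ is $h_z$-null. By Cauchy–Schwarz, it is $h_z$-orthogonal to the Lagrangians in that open set. These span its $\beta$-orthogonal in $z^\sharp/z$, which proves the lemma. ∎

*Proof of Theorem 1.1 in case (Lag).* Take $x,y$ as in Proposition 5.1, with $\beta(e_x,e_y)=1$. Write $J$ for the structure $J_x=J_y$ on $E$. Every $z\in\mathcal C$ opposite to $x$ is spanned by a unique vector $e_x\alpha+v(z)+e_y$ with $v(z)\in E$.

**Holonomies.** Suppose that $z$ is also opposite to $y$, and that $v=v(z)\ne0$. Formula (2.2) becomes
$$u\mapsto u+v\,\alpha^{-1}\beta(v,u).$$
This map commutes with $J$, so $Jv=v\theta$ with $\theta^2=-1$. Since $\beta(v,Jv)$ is real, $\beta(v,v)=0$. Since $\beta(v,Ju)=-\theta\beta(v,u)$, commutation also gives
$$\alpha\theta=-\theta\alpha.\tag{6.1}$$

The holonomies whose vector $v$ lies on a given line therefore belong to a group of real dimension 2. Such a group has no open orbit in $S$, because $\dim S\ge3$. By Proposition 5.1, two of these vectors $v(z)$ are linearly independent.

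**The eigenvalue is constant.** Let $z,z'\in\mathcal C$ be opposite to $x$, with $v(z)\ne v(z')$. The difference $v(z)-v(z')$ spans $(z+z')\cap x^\sharp$ modulo $x$. We claim that this line is $J$-invariant.

If $z$ and $z'$ are opposite, it is the image of $\mathrm{hol}(x,z,z')-1$, which commutes with $J_x$. If they are orthogonal, apply Lemma 6.5 and then $\rho_{xz}$. This proves the claim. Taking $z'=y$, it includes the lines spanned by the $v(z)$ themselves.

If $v$ and $v'$ are independent, and $v$, $v'$ and $v-v'$ all span invariant lines, then their eigenvalues coincide. So there is a single $\theta$ such that $Jv(z)=v(z)\theta$ for every $z\in\mathcal C$ opposite to $x$.

Exchanging $x$ and $y$, and normalising the coefficient of $e_x$ to be 1, we obtain in the same way a single eigenvalue $\theta'$. A flag opposite to both, with $v\neq0$, gives $\theta'=\alpha\theta\alpha^{-1}=-\theta$ by (6.1).

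**Extending $J$.** Put $Je_y=e_y\theta$ and $Je_x=-e_x\theta$. Then $J$ is $\beta$-self-adjoint on $V$ and $J^2=-1$. So $h=\beta(\cdot,J\cdot)$ is a standard form.

Let $z\in\mathcal C$ be spanned by $e_x\alpha+v+e_y\lambda$ with $v\ne0$. The line spanned by $v$ is $J$-invariant. This follows from the above if $(\alpha,\lambda)\neq(0,0)$, and from Lemma 6.5 otherwise.

Write $Jv=v\theta_z$. If $\lambda\ne0$, then $\theta_z=\lambda^{-1}\theta\lambda$, so $J(e_y\lambda)=e_y\lambda\theta_z$. In the same way, $J(e_x\alpha)=e_x\alpha\theta_z$. Hence $z$ is $J$-invariant, and $h$ is degenerate on every member of $S_z$.

The remaining contact lines lie in $x\oplus y$. The isotropic lines of this plane form a 3-sphere. The union $N$ of the corresponding spaces $S_z$ is closed and semi-algebraic, and its codimension is at least
$$\dim X-\dim S-3=4p-4\ge2.$$
By Lemma 4.2, $\partial\Omega\subset D\cup N$. Since $h$ restricts to $h_x$ on $x^\sharp$, it is positive on $W\cap x^\sharp$ for $W\in\Omega$. Lemma 6.1 concludes. ∎

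## 7. The Hermitian spaces

Let $X=G/P$ be an irreducible compact Hermitian symmetric space other than a projective space. Write
$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1,\qquad\mathfrak p=\mathfrak g_0\oplus\mathfrak g_1.$$
The algebra $\mathfrak g_0$ defines a $G$-invariant holomorphic subbundle of $\mathrm{End}(TX)$. We use the following results.

1. A proper quasi-homogeneous domain is dually convex [Z]. In particular, each boundary point lies on a complex hypersurface that misses the domain.
2. A bounded domain of holomorphy has a unique complete Kähler–Einstein metric with $\mathrm{Ric}=-g$ [MY].
3. Every symmetric bilinear map $A$ on $\mathfrak g_{-1}$ with $A(u,\cdot)\in\mathfrak g_0$ has the form $A(u,v)=[[\Upsilon,u],v]$ with $\Upsilon\in\mathfrak g_1$. Moreover, local biholomorphisms preserving the $\mathfrak g_0$-structure extend to automorphisms of $X$ [O].

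*Proof of Theorem 1.2.* By Theorem 1.1, only these Hermitian spaces remain. Let $\Omega\subset\mathfrak g_{-1}$ be bounded and quasi-homogeneous. By (1) it is a domain of holomorphy. By (2) it carries an invariant Kähler–Einstein metric $g$.

**The structure is parallel.** Let $t$ be the projection of $\mathrm{End}(T\Omega)$ onto $\mathfrak g_0$ that is orthogonal for the trace form. It is an invariant holomorphic tensor, with equally many covariant and contravariant indices. Since $g$ is Einstein, Bochner's formula reads
$$g^{i\bar j}\partial_i\partial_{\bar j}|t|^2=|\nabla t|^2.$$
By cocompactness, $|t|^2$ attains its maximum. The maximum principle gives $\nabla t=0$.

**The metric is locally symmetric.** In the chart, write $\nabla=d+A$. The form $A$ normalises $\mathfrak g_0$. This algebra is reductive, acts irreducibly and contains the scalars, so it is its own normaliser. Since $\nabla$ is torsion-free, (3) gives $A(u,v)=[[\Upsilon,u],v]$ for a function $\Upsilon:\Omega\to\mathfrak g_1\simeq\mathfrak g_{-1}^*$.

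Taking traces shows that $\Upsilon$ is a constant multiple of $\partial\log\det g$. So $\bar\partial\Upsilon$ is a constant multiple of $g$. The curvature $\bar\partial A$ is thus built from $g$ and the $\mathfrak g_0$-invariant double bracket. Both are parallel, so $g$ is locally symmetric.

**The symmetries extend.** Each geodesic symmetry preserves the parallel tensor $t$. By (3) it extends to an automorphism $s$ of $X$. By analytic continuation, the covering map from the universal cover of $\Omega$ intertwines the global symmetry with $s$. So $s\Omega=\Omega$. Hence $\Omega$ is a bounded symmetric domain, and its Lie algebra $\mathfrak h=\mathfrak k\oplus\mathfrak m$ lies in $\mathfrak g$.

**The embedding is standard.** The isotropy group contains a circle acting by scalars on the tangent space. After conjugation in $G$, this circle defines the grading of $\mathfrak g$. Then $\mathfrak m$ is the graph of an antilinear map $\mathfrak g_{-1}\to\mathfrak g_1$.

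This map is injective, since a vector in its kernel would give a non-constant entire curve in $\Omega$. So $\mathfrak m\oplus i\mathfrak m=\mathfrak g_{-1}\oplus\mathfrak g_1$. It follows that $\mathfrak h$ is a real form of $\mathfrak g$ and that $\Omega$ is its Borel embedding. ∎

*Proof of Corollary 1.3.* The holonomy group acts cocompactly on the developing image, which is therefore standard by Theorem 1.2. A developing map with proper image is a covering onto that image [Z]. Standard domains are simply connected, so the developing map is a diffeomorphism. ∎
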